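\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\RP{\mathbb{RP}}
\def\LM{\mathrm{LM}}
\def\FR{\mathrm{FR}}
\def\Tr{\operatorname{Tr}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\f{\varphi}
\def\cs{\mathbin{\#}}

\begin{document}

\title{Link homotopy of non-orientable surfaces in the four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to link homotopy, the link maps of two closed surfaces into $S^4$ when at least one of the surfaces is non-orientable. If both are non-orientable, the classes with given linking data form a torsor over $\Z/2$, $\Z/4$, $\Z/8$, $\Z$ or $\Z^2$, and we give a complete invariant in each case. We deduce that embedded links of two projective planes fall into exactly five link homotopy classes, three of which have vanishing linking data.
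\end{abstract}

\maketitle

\section*{Introduction}

A link map sends the components of a manifold to pairwise disjoint sets, and a link homotopy is a homotopy through link maps. Milnor \cite{Mi} introduced this relation for circles in $S^3$, and Massey and Rolfsen \cite{MR} studied it in higher dimensions. For two 2-spheres in $S^4$ it is now completely understood. Fenn and Rolfsen \cite{FR} found the first essential link map. Kirk \cite{Ki} defined an invariant which counts the double points $d$ of each sphere, according to their signs $\epsilon_d$ and to the linking numbers $\ell_d$ of their loops with the other sphere:
$$\sigma_i=\sum_d \epsilon_d\,\big(x^{\ell_d}+x^{-\ell_d}-2\big),\qquad i=1,2.$$
Bartels and Teichner \cite{BT} proved that embedded links of 2-spheres are link homotopically trivial. Finally Schneiderman and Teichner \cite{ST} proved that the Kirk invariant is complete.

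For oriented surfaces of positive genus, there is a diagrammatic description of link homotopy \cite{AMW}, and there are invariants of Milnor type \cite{AMY} and invariants defined from quandle colourings \cite{Ma}. Links of unoriented surfaces were classified up to link bordism by Carter, Kamada, Saito and Satoh \cite{CKSS}. To our knowledge, no link homotopy classification has been available when a component is non-orientable, even for two projective planes. Kirk's formula does not apply here. Double points of a non-orientable surface have no sign, and linking numbers with it are defined only modulo 2.

In this paper we solve the classification problem for two closed connected surfaces $\Sigma_1$ and $\Sigma_2$, at least one of them non-orientable. The primary invariants are the linking classes $\f_1$ and $\f_2$, which record how the loops on each surface link the other surface. We first show that any two link maps with the same linking classes differ by connected sum with a link map of 2-spheres. The problem is then to decide which link maps of 2-spheres are absorbed by such a sum. As in \cite{ST}, we simplify one component by finger moves and study the other through the second homotopy group of the complement. The main theorem of \cite{ST} is an essential input.

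When both surfaces are non-orientable, the answer (Theorem \ref{main}) depends only on whether each $\f_i$ is zero, is the orientation class of $\Sigma_i$, or is neither. Much more survives than counts modulo 2. There can be two independent integer invariants, and when $\f_1=\f_2=0$ there are exactly eight classes, whatever the genera. The case of one orientable and one non-orientable surface is Theorem \ref{mixed}. We do not treat pairs of orientable surfaces, or links with more than two components.

The classification has consequences for embedded links, which are collected in Section \ref{examples}. In Subsection \ref{euler} we obtain a congruence modulo 16 between normal Euler numbers. In Subsection \ref{planes} we show that exactly five classes contain an embedded link of two projective planes. Two of these are essential although their linking classes vanish. In Subsection \ref{trivial} we show that this cannot happen when exactly one component is orientable.

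\section{Link maps of surfaces and their linking classes}

Throughout, $S^4$ is oriented and maps are taken to be smooth. Surfaces are closed and connected, and the orientable ones are oriented. We write $w(\Sigma)\in H^1(\Sigma;\Z/2)$ for the orientation class, and $w(\gamma)=\pm1$ for the orientation character of a loop $\gamma$. We put
$$\Lambda=\Z[x,x^{-1}],\quad \bar x=x^{-1},\quad \Tr\nu=\nu+\bar\nu,\quad T_j=x^j+x^{-j},\quad z=2-T_1 .$$
The self-conjugate elements of $\Lambda$ form the ring $\Z[z]$. If $p\in\Z[z]$, then $p(0)$ and $p(4)$ denote its values at $z=0$ and $z=4$, that is at $x=1$ and $x=-1$. If $\nu\in\Lambda$, then $\nu(\pm1)$ denotes its value at $x=\pm 1$. Note that $z=-x^{-1}(1-x)^2$.

\subsection{Link maps and some models}

\begin{Definition}[Link map]
A link map $f=(f_1,f_2)\colon\Sigma_1\sqcup\Sigma_2\to S^4$ is a map such that $f_1(\Sigma_1)\cap f_2(\Sigma_2)=\emptyset$. We write $f\sim f'$ if $f$ and $f'$ are homotopic through link maps. We call $f$ trivial if it is link homotopic to a pair of constant maps.
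\end{Definition}

\begin{Definition}[Linking classes]
The linking class $\f_1$ of $f$ sends a loop $\gamma$ in $\Sigma_1$ to the linking number of $f_1\circ\gamma$ with $f_2$. It lies in $H^1(\Sigma_1;\Z)$ if $\Sigma_2$ is orientable, and in $H^1(\Sigma_1;\Z/2)$ otherwise. The class $\f_2$ is defined symmetrically. We denote by $\cL(\f_1,\f_2)$ the set of link homotopy classes with the given linking classes.
\end{Definition}

\begin{Example}[The Veronese link]\label{veronese}
Regard $S^4$ as the unit sphere in the space of traceless real symmetric $3\times3$ matrices. Let $V$ be the set of matrices whose two smaller eigenvalues coincide, and let $V'=-V$. These are disjoint projective planes; see \cite{M2}. Taking the eigenline of the largest eigenvalue identifies $S^4\setminus V'$ with the total space of a plane bundle over $\RP^2$, with zero section $V$. Its fibre over a line $L$ is the space of traceless quadratic forms on $L^\perp$. In particular both linking classes of $(V,V')$ are non-zero.

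An embedded projective plane has normal Euler number $\pm2$, by \cite{M1}. The Euler numbers of $V$ and $V'$ are opposite, because $-\mathrm{id}$ reverses the orientation of $S^4$.
\end{Example}

We call a class $\f\in H^1(\Sigma;\Z/2)$ \emph{odd} if $\f^2\neq0$. All other classes, including the integral ones, are called \emph{even}. An even class modulo 2 is the reduction of an integral class, since $\f^2=\mathrm{Sq}^1\f$ and the torsion of $H^2(\Sigma;\Z)$ injects into $H^2(\Sigma;\Z/2)$.

\begin{Definition}[Model]\label{model}
For each pair $(\Sigma,\f)$ we fix a complex $K$ and a map $\kappa\colon\Sigma\to K$, as follows.
\begin{enumerate}
\item If $\f$ is even, then $K=S^1\vee S^2$. Choose a map $\Sigma\to S^1$ inducing $\f$, constant if $\f=0$. Then $\kappa$ is the composite $\Sigma\to\Sigma\vee S^2\to S^1\vee S^2$, where the first map pinches off a disc.
\item If $\f$ is odd, then $K=\RP^2$. The class $\f$ is dual to a one-sided simple closed curve, and $\kappa$ collapses the complement of a M\"obius band around this curve.
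\end{enumerate}
\end{Definition}

In both cases $\kappa$ pulls the generator of the first cohomology of $K$ back to $\f$, and it is a homeomorphism over some disc in the unique 2-cell of $K$.

\begin{Proposition}\label{parity}
The set $\cL(\f_1,\f_2)$ is non-empty if and only if $\f_1$ and $\f_2$ are both even or both odd.
\end{Proposition}

\begin{proof}
If one of the surfaces is orientable then both classes are even. Otherwise regard a link map as lying in $\R^4$, and consider the map $\Sigma_1\times\Sigma_2\to S^3$ given by the direction of $f_1-f_2$. It pulls the generator of $H^3(S^3;\Z/2)$ back to $\f_1\times o_2+o_1\times\f_2$, where $o_i$ generates $H^2(\Sigma_i;\Z/2)$. This class is annihilated by $\mathrm{Sq}^1$, so $\f_1^2$ and $\f_2^2$ vanish together.

Conversely, if both classes are odd, compose the maps $\kappa$ of the two surfaces with the Veronese link. If both are even, take a trivial link of two 2-spheres, and attach to each sphere a loop which links the other one once. Then compose with the maps $\kappa$.
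\end{proof}

\subsection{Finger moves}

A \emph{generic immersion} of a surface in a 4-manifold has only transverse double points. An \emph{enlargement} of it is obtained by adding finitely many local kinks and performing finitely many finger moves along disjoint arcs. Two generic immersions are \emph{isotopic} if they differ by a compactly supported ambient isotopy and an isotopy of the surface. We will use the following standard facts; see \cite{Ca} and \cite[Chapter 1]{FQ}.

\begin{enumerate}
\item[(F1)] Homotopic generic immersions have isotopic enlargements. Indeed, a generic homotopy consists of isotopies, kinks, finger moves and their inverses, and by general position the moves creating double points can be performed first.
\item[(F2)] An enlargement is supported near a union of points and arcs. It can therefore be chosen to avoid any given map of a finite 2-complex into the complement of the surface. For the same reason, any two enlargements can be performed simultaneously, after a small isotopy.
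\item[(F3)] A kink does not change the fundamental group of the complement, and a finger move makes two chosen meridians commute. Hence every generic immersion $\Sigma\to S^4$ has an enlargement whose complement has fundamental group generated by a meridian. This group is $\Z$ if $\Sigma$ is orientable and $\Z/2$ otherwise.
\end{enumerate}

A generic immersion whose complement is as in (F3) will be called \emph{good}. A link map $f$ is \emph{good} if $f_2$ is good. Every link homotopy class contains good link maps.

\subsection{Link maps of spheres}

Let $\LM$ be the set of link homotopy classes of link maps $g\colon S^2\sqcup S^2\to S^4$. It is an abelian group under connected sum. Suppose that $g_1$ and $g_2$ are generic immersions. The \emph{loop} of a double point $d$ of $g_i$ is the image of a path joining the two preimages of $d$. The Kirk invariant $\sigma_i(g)$ is given by the formula in the Introduction, summed over the double points of $g_i$. We write
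$$\sigma_i(g)=z\,p_i,\qquad p_i\in\Z[z],\qquad\text{so that}\qquad p_i(0)=-\sum_d\epsilon_d\,\ell_d^2 .$$
If $g_2$ is good, then $\sigma_1(g)=\lambda(g_1,g_1)$, where $\lambda$ is the $\Lambda$-valued intersection form of the complement of $g_2$.

\begin{Theorem}[Kirk \cite{Ki}, Schneiderman--Teichner \cite{ST}]\label{ST}
The map $g\mapsto(p_1,p_2)$ is an isomorphism from $\LM$ onto the group of pairs of elements of $\Z[z]$ such that
\begin{equation}\label{kirk}
p_1(0)+p_2(0)=0 .
\end{equation}
\end{Theorem}

We denote by $\FR$ the Fenn--Rolfsen class, for which $(p_1,p_2)=(1,-1)$.

\section{The complement of a good immersion}

In this section $f_2\colon\Sigma_2\to S^4$ is a good immersion, $X$ is its complement, and $x\in\pi_1(X)$ is the meridian. Let
$$R=\begin{cases}\Lambda&\text{if $\Sigma_2$ is orientable,}\\ \Lambda/(1+x)=\Z&\text{otherwise.}\end{cases}$$
This is a $\pi_1(X)$-module, and $z=4$ in the second case. The group $H_2(X;R)$ carries a hermitian intersection form $\lambda$ with values in $R$, linear in the first variable. An element of $\pi_2(X)$ and its image in $H_2(X;R)$ will be denoted by the same letter.

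For $u\in\pi_2(X)$, let $\psi_u\in H^1(\Sigma_2;\Z)$ send a loop $\gamma$ to the linking number of $f_2\circ\gamma$ with $u$. Note that $\psi_{xu}=\psi_u$. If $\psi_u=0$, then the loop of each double point $d$ of $f_2$ has a well defined linking number $\ell_d(u)$ with $u$. (We order the two preimages of each $d$ once and for all.)

\subsection{The homology class of the first component}

Let $h$ be a based map from a surface, or from a model $K$, to a space $Y$. Given $a\in\pi_2(Y)$, we denote by $h\cs a$ the map obtained by adding $a$ on a disc in the 2-cell. We recall the classification of such maps by obstruction theory \cite{Ol}.

\begin{enumerate}
\item[(O1)] Every based map inducing the same morphism of fundamental groups as $h$ is based homotopic to some $h\cs a$.
\item[(O2)] If the source is a surface $\Sigma$, then $h\cs a$ is based homotopic to $h$ if and only if $a$ vanishes in $H^2(\Sigma;\pi_2(Y))$. This group is the quotient of $\pi_2(Y)$ by the elements $v-w(\gamma)\,h_*(\gamma)v$, where $v\in\pi_2(Y)$ and $\gamma\in\pi_1(\Sigma)$.
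\end{enumerate}

\begin{Definition}
Let $J_i\subset\Lambda$ be the ideal generated by the elements $1-w(\gamma)x^n$, where $\gamma\in\pi_1(\Sigma_i)$ and $n$ is any integer representing $\f_i(\gamma)$.
\end{Definition}

Thus $1-x^2\in J_i$ whenever $\f_i$ is a class modulo 2. Moreover $\nu(1)$ is even for each $\nu\in J_i$.

Let $f=(f_1,f_2)$ be a good link map, and let $\kappa\colon\Sigma_1\to K$ be the model of $(\Sigma_1,\f_1)$. A \emph{factorisation} of $f_1$ is a based map $h\colon K\to X$ which sends the generator of $\pi_1(K)$ to $x$ and satisfies $h\kappa\simeq f_1$. The 2-cell of $K$ defines a generator $[K]$ of $H_2(K;R)$, and we call $F=h_*[K]\in H_2(X;R)$ the \emph{class} of the factorisation. If $\f_1$ is even we regard $F$ as the element $h|_{S^2}$ of $\pi_2(X)$.

\begin{Lemma}\label{factor}
Factorisations exist. If $F$ is the class of one of them, then the classes of all of them are exactly the elements $x^j(F+a)$, where $j\in\Z$ and $a\in J_1\pi_2(X)$.
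\end{Lemma}

\begin{proof}
Since $\kappa$ is a homeomorphism over a disc, we have $(h\cs a)\kappa=(h\kappa)\cs a$. There is a map $h_0\colon K\to X$ sending the generator to $x$. By (O1), $f_1\simeq(h_0\cs a)\kappa$ for some $a$, which proves existence.

Let $h$ and $h'$ be factorisations. Dragging the base point of $h'$ around a loop multiplies its class by a power of $x$. After doing so we can assume that $h\kappa$ and $h'\kappa$ are based homotopic. By (O1), $h'\simeq h\cs a$ for some $a$, and this map has class $F+a$. By (O2), $(h\kappa)\cs a$ is based homotopic to $h\kappa$ exactly when $a\in J_1\pi_2(X)$.
\end{proof}

\subsection{Split immersions}

\subsubsection{Unknotted surfaces}\label{unknotted}
Suppose that $\Sigma_2$ is orientable, of genus $k$. Let $P\subset S^4$ be the boundary of a standard handlebody of genus $k$. Then $\pi_1(S^4\setminus P)=\Z$ and $\pi_2(S^4\setminus P)=\Lambda^{2k}$. The form $\lambda$ is the orthogonal sum of $k$ copies of
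\begin{equation}\label{hyp}
\begin{pmatrix}0&x-1\\ x^{-1}-1&0\end{pmatrix};
\end{equation}
see \cite{CP}. By Alexander duality, $\psi$ identifies $\Lambda^{2k}/(1-x)\Lambda^{2k}=H_2(S^4\setminus P)$ with $H^1(P;\Z)$.

Suppose now that $\Sigma_2$ has $k\geq1$ cross-caps. Let $P$ be a connected sum of $k$ copies $V_1',\dots,V_k'$ of $V'$. Its complement is the union of the complements of the $V_i'$, glued along neighbourhoods of meridians, and it contains disjoint copies $V_1,\dots,V_k$ of $V$. By Example \ref{veronese}, it is homotopy equivalent to a circle with $k$ two-cells $e_1,\dots,e_k$, each attached by a map of degree 2. The cell $e_i$ corresponds to $V_i$. Hence
\begin{equation}\label{diag}
H_2(S^4\setminus P;R)=\bigoplus_i\Z[V_i],\qquad \lambda([V_i],[V_j])=\pm2\delta_{ij}.
\end{equation}
The group $\pi_2(S^4\setminus P)$ consists of the chains $u=\sum_i r_ie_i$ with $r_i\in\Lambda/(1-x^2)$ and $\sum_i r_i(1)=0$. The image of such a chain in \eqref{diag} is $\sum_i r_i(-1)[V_i]$. By Alexander duality, $\psi_u=0$ if and only if all $r_i(1)$ vanish. In this case all $r_i(-1)$ are even.

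\subsubsection{Splitting off an immersed sphere}\label{splitsec}
We say that $f_2$ is \emph{split} if it is a connected sum $P\cs S$, where $P$ is as above and $S$ is a good immersed sphere. The summand $S$ lies in a 4-ball $B$, whose boundary meets the surface in an unknotted circle.

In this case $X$ is the union of copies of $S^4\setminus P$ and $S^4\setminus S$, glued along a neighbourhood of a meridian. Every $u\in\pi_2(X)$ can be written as
\begin{equation}\label{decomp}
u=u_P+u_S ,
\end{equation}
with $u_P$ coming from $\pi_2(S^4\setminus P)$ and $u_S$ from $\pi_2(S^4\setminus S)$. To see this, apply the Mayer--Vietoris sequence to the universal cover of $X$. The first homology of the part over the meridian injects into that of the part over $S^4\setminus S$. The latter part has fundamental group $0$ or $\Z$, so its second homology is spherical.

Classes from the two sides are orthogonal for $\lambda$. On the second side, $\lambda$ is the image in $R$ of the $\Lambda$-valued form of $S^4\setminus S$. Loops on $\Sigma_2$ can be pushed outside $B$, and loops of double points can be chosen inside $B$. Therefore $\psi_u=\psi_{u_P}$, and $\ell_d(u)=\ell_d(u_S)$ when $\psi_u=0$.

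The next lemma says that an immersion can be split so that a prescribed sphere in its complement ends up inside $B$.

\begin{Lemma}\label{split}
Let $f_2$ be a generic immersion. Let $A$ be either empty, or a good immersed sphere disjoint from $f_2$ which has linking number zero with every loop on $\Sigma_2$. Then some enlargement of $f_2$ in $S^4\setminus A$ is isotopic, within $S^4\setminus A$, to a split immersion $P\cs S$ with $A\subset B$.
\end{Lemma}

\begin{proof}
Choose a ball $B$ containing $A$ in its interior, and a copy of $P$ outside $B$, parametrised by $\Sigma_2$. Both $f_2$ and $P$ induce the trivial morphism to $\pi_1(S^4\setminus A)$. By (O1), $f_2$ is homotopic in $S^4\setminus A$ to $P\cs S_0$, for some generically immersed sphere $S_0$. We can take $S_0$ in $B\setminus A$, joined to $P$ by a tube which crosses $\partial B$ once. By (F1), an enlargement of $f_2$ is isotopic in $S^4\setminus A$ to an enlargement of $P\cs S_0$.

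Slide the kinks of the latter, and the ends of its finger arcs, along the surface into $B$. Let $Y$ be the complement of $A$ and $P\cs S_0$. Since $\pi_1(S^4\setminus P)$ is generated by a meridian, the morphism $\pi_1(Y\cap B)\to\pi_1(Y)$ is onto. The finger arcs can thus be homotoped into $B$. In dimension four they can then be isotoped into $B$. The enlargement now has the form $P\cs S$, and further finger moves in $B\setminus A$ make $S$ good.
\end{proof}

\subsection{Divisibility properties of the intersection form}

\begin{Lemma}\label{form}
Let $f_2$ be good and let $u,v\in\pi_2(X)$.
\begin{enumerate}
\item[(i)] The map $\psi\colon\pi_2(X)\to H^1(\Sigma_2;\Z)$ is onto.
\item[(ii)] All values of $\lambda$ on $H_2(X;R)$ lie in $(1-x)R$, and $\lambda(u,u)$ lies in the image of $z\Z[z]$.
\item[(iii)] If $\psi_u=0$, then $\lambda(u,v)\in zR$.
\item[(iv)] If $R=\Z$ and $\psi_u=\psi_v=0$, then $\lambda(u,v)\equiv4\sum_d\ell_d(u)\ell_d(v)\pmod 8$.
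\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The Hurewicz map is onto $H_2(X)$, because the second homology of a cyclic group vanishes. By Alexander duality $H_2(X)\cong H^1(f_2(\Sigma_2);\Z)$, and this group maps onto $H^1(\Sigma_2;\Z)$.

(ii) Modulo $1-x$, the form $\lambda$ is the ordinary intersection form over $\Z$ or $\Z/2$. This vanishes because $X\subset S^4$. If $u$ is generically immersed, $\lambda(u,u)$ is therefore a sum of terms $\pm(T_j-2)$, one for each double point.

For (iii) and (iv), apply Lemma \ref{split} with $A$ empty, using an enlargement which avoids representatives of $u$ and $v$. This changes neither $\lambda(u,v)$, nor $\psi_u$, nor $\psi_v$. The loop of a kink does not link $u$ or $v$, and the two double points of a finger move have the same linking numbers. So the sum in (iv) is unchanged modulo 2. We can thus assume that $f_2$ is split, and treat the two summands in \eqref{decomp} separately.

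Suppose that $u$ and $v$ come from $S^4\setminus P$, with $\psi_u=0$. By \ref{unknotted}, the image of $u$ in $H_2(X;R)$ is divisible by $1-x$. Then (iii) follows from (ii). If $R=\Z$ and $\psi_v=0$, the image of $v$ is also divisible by 2, so $\lambda(u,v)\in8\Z$. This gives (iv).

Suppose now that $u,v\in\pi_2(S^4\setminus S)$, and let $\lambda$ be the $\Lambda$-valued form. Write $\lambda(u,u)=zp_u$. Equation \eqref{kirk} for the link map $(u,S)$ reads
\begin{equation}\label{quad}
p_u(0)=\sum_d\epsilon_d\,\ell_d(u)^2 .
\end{equation}
In particular $p_{u+v}(0)=p_{xu+v}(0)$, which means that $\Tr\big((1-x)\lambda(u,v)\big)\in z^2\Z[z]$. By (ii), $\lambda(u,v)\equiv r(1-x)\pmod z$ for some $r\in\Z$. The trace above is then congruent to $-2rz$ modulo $z^2$. So $r=0$, which proves (iii). Finally $p_u(4)\equiv p_u(0)\pmod 4$. Polarising \eqref{quad}, we obtain at $x=-1$:
$$\tfrac12\lambda(u,v)=p_{u+v}(4)-p_u(4)-p_v(4)\equiv2\sum_d\epsilon_d\,\ell_d(u)\ell_d(v)\pmod4 .$$
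This is (iv).
\end{proof}

\section{The action of link maps of spheres}

\subsection{Connected sums}

A \emph{basing} of a link map $f$ consists of an oriented ball $D^2\times D^2\subset S^4$ and parametrised discs $D_i\subset\Sigma_i$. We require the preimage of the ball to be $D_1\sqcup D_2$, and $f$ to restrict to the standard embeddings of two parallel discs $D^2\times\{b_i\}$. If $\Sigma_i$ is orientable we take $D_i$ positively oriented. A basing of a generically immersed link map is obtained by thickening an arc from one component to the other.

Let $f$ be a based link map, and let $g$ be a based link map of spheres. The sum $f\cs g$ is formed by removing the two balls and gluing the boundaries. Its second component is $f_2\cs g_2$. Its first component is obtained by joining $f_1$ to $g_1$ with a thin tube which crosses the separating 3-sphere once. Conversely, any link map of this form is the sum of $f$ and $g$ for suitable basings.

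\begin{Lemma}
Connected sum defines an action of $\LM$ on $\cL(\f_1,\f_2)$.
\end{Lemma}

\begin{proof}
The sum does not change the linking classes. The main point is that a link homotopy $f^t$ between based link maps can be replaced by one preserving the basing.

After isotopies of $S^4$ and of the $\Sigma_i$, we can assume that the two basings coincide. Let $s_i$ be the centre of $D_i$, and let $\alpha$ be the segment in the ball from $f_1(s_1)$ to $f_2(s_2)$. The space of pairs of distinct points of $S^4$ is simply connected. So, composing with a loop of diffeomorphisms, we can keep the points $f_i^t(s_i)$ fixed. After a deformation near these points, $f^t$ is fixed on a neighbourhood of each $s_i$.

By general position, the rest of the homotopy meets $\alpha$ in finitely many interior points, at distinct times. Consider a crossing of $\alpha$ by $f_i^t$. Push it along $\alpha$ and past the end point $f_i(s_i)$. The other component does not meet this part of $\alpha$ at nearby times, so we still have a link homotopy. Once all crossings are removed, shrinking the ball towards $\alpha$ gives a homotopy of based link maps.

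Hence the class of $f\cs g$ depends only on the classes of $f$ and $g$. The trivial link map acts trivially. Placing the second basing inside the summand $g$ shows that $(f\cs g)\cs g'\sim f\cs(g\cs g')$.
\end{proof}

\subsection{Transitivity}

\begin{Proposition}\label{local}
Let $f=(h\kappa,f_2)$ be a good link map, where $h$ is a factorisation of class $F$. Let $a\in\pi_2(X)$ satisfy $\psi_a=0$. Then there is $g\in\LM$ such that
$$\big((h\cs a)\kappa,f_2\big)\sim f\cs g\qquad\text{and}\qquad\sigma_1(g)=\lambda(F+a,F+a)-\lambda(F,F)\ \text{ in } R .$$
\end{Proposition}

\begin{proof}
Represent $a$ by a generically immersed sphere $A\subset X$, and make $A$ good by finger moves which avoid $f_2$. Apply Lemma \ref{split}, with an enlargement avoiding $h$ and $h\cs A$, and carry these two maps along by the ambient isotopy. This changes neither the two link homotopy classes nor the intersection numbers in the statement. We can therefore assume that $f_2=P\cs S$ and that $a$ comes from $\pi_2(S^4\setminus S)$.

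By (O1) and \eqref{decomp}, we have $h\simeq h_P\cs c$, where $h_P$ maps to $S^4\setminus P$ and $c\in\pi_2(S^4\setminus S)$. Put $f^0=(h_P\kappa,P)$. Then
$$f\sim f^0\cs(c,S),\qquad \big((h\cs a)\kappa,f_2\big)\sim f^0\cs(c+a,S).$$
We take $g=(c+a,S)-(c,S)$. The formula for $\sigma_1(g)$ holds because $F=(h_P)_*[K]+c$, and the first term is orthogonal to $c$ and $a$.
\end{proof}

\begin{Theorem}\label{transitive}
Suppose that $\Sigma_1$ is non-orientable. Then $\LM$ acts transitively on each non-empty set $\cL(\f_1,\f_2)$.
\end{Theorem}

\begin{proof}
Let $f$ and $f'$ have the same linking classes. Their second components are homotopic in $S^4$. By (F1)--(F3) we can assume that $f_2=f_2'$ and that this immersion is good. By Lemma \ref{factor} and (O1), we can further assume that $f_1=h\kappa$ and $f_1'=(h\cs a)\kappa$.

The second linking classes of $f$ and $f'$ differ by the reduction of $\psi_a$ modulo 2. So $\psi_a$ is divisible by 2, and by Lemma \ref{form}(i) it equals $2\psi_c$ for some $c\in\pi_2(X)$. An orientation-reversing loop on $\Sigma_1$ gives an element $1+x^j$ of $J_1$. By (O2), replacing $a$ with $a-(1+x^j)c$ does not change the homotopy class of $f_1'$. Now $\psi_a=0$, and Proposition \ref{local} applies.
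\end{proof}

Since $\LM$ is abelian, all elements of $\cL(\f_1,\f_2)$ have the same stabiliser, which we denote by $\cS$. Thus $\cL(\f_1,\f_2)$ is a torsor over $\LM/\cS$.

\subsection{Some elements of the stabiliser}

Represent $\FR$ by a good link map $(A,S)$. For $\nu\in\Lambda$, let $g_\nu=(\nu A,S)\in\LM$, where $\nu A$ is formed in $\pi_2(S^4\setminus S)$. Replacing $A$ with $\nu A$ multiplies its linking numbers by $\nu(1)$. Hence
\begin{equation}\label{gnu}
\sigma_1(g_\nu)=z\,\nu\bar\nu,\qquad\sigma_2(g_\nu)=T_{\nu(1)}-2 .
\end{equation}
In particular $g_0=0$. Moreover $g_\nu$ has $p_2(4)=-1$ if $\nu(1)$ is odd, and $p_2(4)=0$ if $\nu(1)$ is even.

\begin{Lemma}\label{relations}
The following statements hold, as do those obtained by exchanging the two components.
\begin{enumerate}
\item[(i)] If $\nu-\nu'\in J_1$, then $g_\nu-g_{\nu'}\in\cS$.
\item[(ii)] For each $\nu\in J_1$ there is an element of $\cS$ with $p_1=\Tr\nu$ and $p_2(4)=0$.
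\item[(iii)] If $1-x^2\in J_1$, then $\cS$ contains every element with $p_1\in z(z-4)\Z[z]$ and $p_2=0$.
\item[(iv)] If $1-x\in J_1$, then $\cS$ contains every element with $p_1\in z\Z[z]$ and $p_2=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $f$ be good. Then $f\cs g_\nu=(f_1\cs\nu A,\,f_2\cs S)$ is good. By (O2), the homotopy class of its first component depends only on $\nu$ modulo $J_1$. This gives (i).

For (ii), take $g_{1+\nu}-g_1-g_\nu$, which lies in $\cS$ by (i). By \eqref{gnu}, this element has $p_2=0$ whenever $\nu(1)=0$.

Now take $\nu=(x^2-1)x^j$ with $j\geq0$. Then $\Tr\nu=T_{j+2}-T_j$ is a polynomial in $z$ of degree $j+2$, with leading coefficient $\pm1$, which vanishes at $0$ and $4$. These polynomials span $z(z-4)\Z[z]$, which proves (iii). For (iv), use $\nu=(x-1)x^j$ in the same way.
\end{proof}

\section{Invariants and classification}

\subsection{Definition of the invariants}

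Let $f$ be a good link map, and let $F$ be the class of a factorisation of $f_1$. If $\f_1$ is even, then $\psi_F$ is congruent to $\f_2$ modulo 2. If moreover $\Sigma_1$ is non-orientable, we can choose $F$ so that $\psi_F$ is any prescribed integral lift of $\f_2$. This is done by adding an element $(1+x^j)c$, as in the proof of Theorem \ref{transitive}.

\subsubsection{Twisted self-intersection numbers}

\begin{Definition}\label{defn}
Suppose that $\Sigma_2$ is non-orientable. We put $n_1(f)=\lambda(F,F)$, regarded as an element of:
\begin{enumerate}
\item $\Z$, if $\f_1=w(\Sigma_1)$;
\item $\Z/16$, if $\f_1\neq w(\Sigma_1)$ and $\f_2=0$;
\item $\Z/8$, otherwise.
\end{enumerate}
If $\Sigma_1$ is non-orientable, $n_2(f)$ is defined by exchanging the components.
\end{Definition}

Let us check, using Lemma \ref{factor}, that this does not depend on $F$. In case (1), the ideal $J_1$ maps to zero in $R=\Z$. So $F$ is determined up to sign, and it is the image of the twisted fundamental class of $\Sigma_1$.

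In general, $F$ is determined up to sign and up to adding $2c$, where $c\in\pi_2(X)$. The latter changes $\lambda(F,F)$ by $4\lambda(F,c)+4\lambda(c,c)$, which is divisible by 8 by Lemma \ref{form}(ii). In case (2), $\f_1$ is even and $\psi_F$ is divisible by 2. Hence $F=u+2c'$ with $\psi_u=0$ and $c'\in\pi_2(X)$. By Lemma \ref{form}(ii) and (iii), $\lambda(F,c)$ is divisible by 4, so the change is divisible by 16.

\subsubsection{An invariant modulo eight}

\begin{Definition}
Suppose that both surfaces are non-orientable and that $\f_1=\f_2=0$. Choose $F$ with $\psi_F=0$. Let $N(F)$ be the number of double points $d$ of $f_2$ such that $\ell_d(F)\equiv2\pmod4$. We put
$$\beta(f)=\tfrac14\lambda(F,F)+4N(F)\in\Z/8 .$$
\end{Definition}

The other choices of $F$ are the elements $x^j(F+2c)$ with $\psi_c=0$. The factor $x^j$ has no effect. By Lemma \ref{form}(iv), adding $2c$ changes the first term by
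$$\lambda(F,c)+\lambda(c,c)\equiv4\sum_d\big(\ell_d(F)+1\big)\ell_d(c)\pmod 8 .$$
Modulo 2, the sum counts the double points with $\ell_d(F)$ even and $\ell_d(c)$ odd. These are exactly the double points counted by one of $N(F)$ and $N(F+2c)$ but not by the other. So the changes in the two terms cancel, and $\beta(f)$ is well defined.

\subsubsection{A polynomial invariant}\label{poly}
Suppose that $\Sigma_1$ is non-orientable and $\Sigma_2$ is orientable. The image of $(w,\f_1)\colon\pi_1(\Sigma_1)\to\{\pm1\}\times\Z$ projects onto $\{\pm1\}$. There are therefore two possibilities:
\begin{enumerate}
\item[(a)] The image is generated by $(-1,m)$, with $m\geq0$. Then $J_1=(1+x^m)$.
\item[(b)] The image is $\{\pm1\}\times m\Z$, with $m>0$. Then $J_1=(2,1-x^m)$.
\end{enumerate}
Define an additive subgroup of $\Z[z]$ by
$$I=\begin{cases}\Tr(J_1)+\Z\,(T_1+\dots+T_m)&\text{in case (b), if }\f_2\neq0,\\ \Tr(J_1)&\text{otherwise.}\end{cases}$$
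Fix an integral lift $\psi_0$ of $\f_2$. We take it to be zero if $\f_2=0$, and primitive otherwise.

\begin{Definition}
Choose $F$ with $\psi_F=\psi_0$. We put $\rho(f)=\lambda(F,F)/z\in\Z[z]/I$.
\end{Definition}

Up to a power of $x$, any other choice of $F$ is reached by adding elements $\eta c$, where $c\in\pi_2(X)$. Here either $\eta\in J_1$ is $2$ or $1+x^m$ and $\psi_c=0$, or we are in case (b) and $\eta=1-x^m$. In each case $\eta\bar\eta=\Tr\eta$. By Lemma \ref{form}(ii) we can write $\lambda(c,c)=zs$ and $\lambda(c,F)=r(1-x)+z\mu$, with $s\in\Z[z]$, $r\in\Z$ and $\mu\in\Lambda$. Then
\begin{equation}\label{change}
\frac{\lambda(F+\eta c,F+\eta c)-\lambda(F,F)}{z}=\Tr\big(\eta(s+\mu)\big)+r\,\frac{\Tr\big(\eta(1-x)\big)}{z}.
\end{equation}
By Lemma \ref{form}(iii), $r=0$ if $\psi_c=0$ or $\psi_0=0$. Otherwise $\eta=1-x^m$ and $\f_2\neq0$, and the last term equals $-r(T_1+\dots+T_m)$. So \eqref{change} lies in $I$, and $\rho(f)$ is well defined.

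\subsection{Invariance under link homotopy}

\begin{Proposition}\label{invariance}
Where they are defined, $n_1$, $n_2$, $\beta$ and $\rho$ are link homotopy invariants. If $g\in\LM$ has invariants $(p_1,p_2)$, then
$$n_i(f\cs g)=n_i(f)+4p_i(4),\qquad\rho(f\cs g)=\rho(f)+p_1,\qquad\beta(f\cs\FR)=\beta(f)+1 .$$
\end{Proposition}

\begin{proof}
Let $\Theta$ be $n_1$, $\beta$ or $\rho$; the case of $n_2$ is symmetric. On good link maps, $\Theta$ is unchanged by a homotopy of $f_1$ in $X$, and by isotopies of $S^4$ and of $\Sigma_2$.

Consider a kink or a finger move on $f_2$, supported in a small ball which misses $f_1$. Let $X^-$ be the complement of this ball in $X$. It lies in both the old and the new complement, it has the same fundamental group as $X$, and $\pi_2(X^-)$ maps onto $\pi_2(X)$. We can therefore choose a factorisation of $f_1$ inside $X^-$, with the required value of $\psi_F$, and use it both before and after the move. Then $\lambda(F,F)$ does not change. A kink has $\ell_d(F)=0$, and the two double points of a finger move have the same $|\ell_d(F)|$. So the parity of $N(F)$ does not change either. Hence $\Theta$ is unchanged by enlargements.

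Extend $\Theta$ to all link maps whose second component is a generic immersion, by passing to a good enlargement. By (F2) and the previous paragraph, this is independent of the enlargement. By (F1), applied in $S^4\setminus f_1(\Sigma_1)$, the extension is unchanged by a homotopy of $f_2$. An enlargement which avoids $f_1$ also avoids all nearby maps, so the extension is locally constant along a homotopy of $f_1$. By compactness, any link homotopy can be replaced by a finite sequence of homotopies which move one component at a time, with generic immersions at the intermediate stages. This proves invariance.

For the formulae take $f$ and $g$ good. Then $F+g_1$ is the class of a factorisation for $f\cs g$. Its two terms are orthogonal, and $\psi_{F+g_1}=\psi_F$. Hence $\lambda(F,F)$ increases by $\sigma_1(g)$. The number $N(F)$ increases by the number of double points of $g_2$ with $\ell_d\equiv2\pmod 4$. For $g=\FR$ this number is even, because $\sigma_2(\FR)=T_1-2$.
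\end{proof}

\subsection{Two non-orientable surfaces}

We say that $\f_i$ has type $0$ if $\f_i=0$, type $w$ if $\f_i=w(\Sigma_i)$, and type $*$ otherwise. We can now state our main result.

\begin{Theorem}\label{main}
Let $\Sigma_1$ and $\Sigma_2$ be non-orientable, and let $\f_1$ and $\f_2$ be both even or both odd. Then $\cL(\f_1,\f_2)$ is a torsor over the group shown in Table \ref{T}, and its elements are distinguished by the invariant shown there. The types which are not listed are obtained by exchanging the components. Each of the cyclic groups is generated by $\FR$.
\end{Theorem}

\begin{table}[ht]
\begin{tabular}{|c|c|c|}\hline
Type of $(\f_1,\f_2)$ & $\LM/\cS$ & Complete invariant\\ \hline
$(0,0)$ & $\Z/8$ & $\beta\in\Z/8$\\
$(*,0)$ & $\Z/4$ & $n_1\in\Z/16$\\
$(*,*)$ & $\Z/2$ & $n_1\in\Z/8$\\
$(w,0)$ or $(w,*)$ & $\Z$ & $n_1\in\Z$\\
$(w,w)$ & $\Z^2$ & $(n_1,n_2)\in\Z^2$\\ \hline
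\end{tabular}
\vskip 0.2cm
\caption{Link homotopy classes of two non-orientable surfaces.}\label{T}
\end{table}

\begin{proof}
Both $J_1$ and $J_2$ contain $1-x^2$. By Theorem \ref{ST} and Lemma \ref{relations}(iii), $\cS$ contains the kernel of the map $g\mapsto\big(p_1(0),p_1(4),p_2(4)\big)$. So $\LM/\cS$ is a quotient of its image
$$L=\{(a,b,c)\in\Z^3: a\equiv b\equiv-c \!\!\pmod 4\}.$$
The group $L$ has basis $e=(1,1,-1)$, $e'=(0,4,0)$ and $e''=(0,0,4)$, and $e$ is the image of $\FR$. By \eqref{gnu}, the image of $g_\nu$ is $(\nu(1)^2,\nu(-1)^2,-1)$ if $\nu(1)$ is odd, and $(\nu(1)^2,\nu(-1)^2,0)$ if $\nu(1)$ is even.

If $\f_1$ has type $0$ or $*$, there is an orientation-reversing loop on which $\f_1$ vanishes, so $2\in J_1$. If it has type $w$ or $*$, there is one on which $\f_1$ does not vanish, so $1+x\in J_1$. Exchanging the components acts on $L$ by $(a,b,c)\mapsto(-a,c,b)$. Apply Lemma \ref{relations}(i) to $g_2$, $g_{1+2x}-g_1$ and $g_{1+x}$, and to the corresponding elements with the components exchanged. We find that the following elements vanish in $\LM/\cS$:
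\begin{align*}
(4,4,0)&=4e+e''&&\text{if $\f_1$ has type $0$ or $*$,}\\
(-4,0,4)&=-4e+e'&&\text{if $\f_2$ has type $0$ or $*$,}\\
(8,0,0)&=8e-2e'+2e''&&\text{if some $\f_i$ has type $0$ or $*$,}\\
(4,0,0)&=4e-e'+e''&&\text{if some $\f_i$ has type $w$ or $*$.}
\end{align*}
We now compare these relations with Proposition \ref{invariance}.

\medskip\noindent Type $(0,0)$. We have $e'=4e$, $e''=-4e$ and $8e=0$. The invariant $\beta$ shows that $e$ has order exactly 8.

\medskip\noindent Type $(*,0)$. We have $e'=e''=4e=0$. Adding $\FR$ increases $n_1\in\Z/16$ by 4, so $e$ has order exactly 4.

\medskip\noindent Types $(w,0)$ and $(w,*)$. We have $e'=4e$ and $e''=0$. The integer $n_1$ shows that $e$ has infinite order.

\medskip\noindent Type $(w,w)$. The element $(a,b,c)$ changes $(n_1,n_2)$ by $(4b,4c)$. The elements with $b=c=0$ are the multiples of $(4,0,0)$, and these act trivially. Hence
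\begin{equation}\label{ww}
\LM/\cS\cong\{(b,c)\in\Z^2: b+c\equiv0\!\!\pmod 4\}.
\end{equation}

\medskip\noindent Type $(*,*)$. Again $e'=e''=4e=0$, so each $g\in\LM$ equals $p_1(4)\,e$ in $\LM/\cS$. The invariant $n_1\in\Z/8$ shows that $e\neq0$. It remains to find $g\in\cS$ with $p_1(4)\equiv2\pmod4$.

Choose $f=(h\kappa,P\cs S)$ in $\cL(\f_1,\f_2)$. As in the proof of Proposition \ref{local}, the class of $h$ can be written as $F=\sum_id_i[V_i]+F_S$, with $F_S$ supported in $B$. Modulo 2, the surface $V_i$ links the core of the $i$-th cross-cap of $P$ and no other. So the value of $\f_2$ on this core is $d_i$ modulo 2. Since $\f_2$ has type $*$, there are indices with $d_i$ odd and $d_j$ even.

Let $v=e_i-e_j\in\pi_2(S^4\setminus P)$, in the notation of \ref{unknotted}. By \eqref{diag}, $\lambda(F,v)\equiv2\pmod4$. The sphere $(1-x)v$ has $\psi=0$, and its image in $H_2(X;R)$ is $2v$. Since $1-x\in J_1$, adding it does not change the homotopy class of $f_1$. Proposition \ref{local} therefore gives $g\in\cS$ with
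$$p_1(4)=\tfrac14\big(\lambda(F+2v,F+2v)-\lambda(F,F)\big)=\lambda(F,v)+\lambda(v,v)\equiv2\pmod 4 .\qedhere$$
\end{proof}

\subsection{One non-orientable and one orientable surface}

\begin{Theorem}\label{mixed}
Let $\Sigma_1$ be non-orientable and $\Sigma_2$ orientable, and let $I$ be as in \ref{poly}.
\begin{enumerate}
\item If $\f_2\neq0$, then $\rho\colon\cL(\f_1,\f_2)\to\Z[z]/I$ is a bijection.
\item If $\f_2=0$, then $(\rho,n_2)$ is a complete invariant, and $\cL(\f_1,0)$ is a torsor over
$$\big\{(p,c)\in(\Z[z]/I)\times\Z: p(0)+c\equiv0\!\!\pmod4\big\},$$
where $(p,c)$ changes $(\rho,n_2)$ by $(p,4c)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We first show that each element of $I$ is the invariant $p_1$ of an element of $\cS$, which has $p_2(4)=0$ if $\f_2=0$. For $\Tr(J_1)$ this is Lemma \ref{relations}(ii). Suppose that we are in case (b), with $\f_2\neq0$. Choose $f=(h\kappa,P\cs S)$ with $\psi_F=\psi_0$. The form \eqref{hyp} is $1-x$ times a unimodular form, and $\psi_0$ is primitive. So there is $v\in\pi_2(S^4\setminus P)$ with $\lambda(v,F)\equiv1-x\pmod z$. Apply Proposition \ref{local} to $a=(1-x^m)v$, which lies in $J_1\pi_2(X)$. By \eqref{change}, we obtain an element of $\cS$ with $p_1\equiv-(T_1+\dots+T_m)$ modulo $\Tr(J_1)$, as required.

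If $\f_2=0$, then $\f_2=w(\Sigma_2)$, so $n_2$ is an integer. By Proposition \ref{invariance}, every element of $\cS$ has $p_1\in I$, and also $p_2(4)=0$ if $\f_2=0$. Conversely, let $g$ satisfy these conditions. Subtracting an element of $\cS$, we can assume that $p_1=0$, and then $p_2(0)=0$ by \eqref{kirk}. If $\f_2\neq0$, then $1-x\in J_2$, and $g\in\cS$ by Lemma \ref{relations}(iv). If $\f_2=0$, then $1-x^2\in J_2$ and $p_2\in z(z-4)\Z[z]$, so $g\in\cS$ by Lemma \ref{relations}(iii).

This determines $\cS$. The result follows from Theorems \ref{ST} and \ref{transitive}. In (2) the congruence makes sense because $(\Tr\nu)(0)=2\nu(1)$ is divisible by 4 for each $\nu\in J_1$.
\end{proof}

\begin{Remark}
The group $\Z[z]$ has basis $1,T_1,T_2,\dots$, and $T_0=2$. The subgroup $\Tr(J_1)$ is spanned by the elements $T_j+T_{j+m}$ in case (a), and by $2T_j$ and $T_j-T_{j+m}$ in case (b), where $j\in\Z$. If $\f_1=0$, then $\Z[z]/I\cong\Z/4\oplus\bigoplus_{j>0}\Z/2$. For $m>0$ the groups $\Z[z]/I$ are:
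$$\begin{array}{|l|l|l|}\hline
& m\text{ odd} & m\text{ even}\\ \hline
\text{(a)} & \Z^{(m+1)/2} & \Z^{m/2}\oplus\Z/2\\
\text{(b)},\ \f_2=0 & \Z/4\oplus(\Z/2)^{(m-1)/2} & \Z/4\oplus(\Z/2)^{m/2}\\
\text{(b)},\ \f_2\neq0 & (\Z/2)^{(m+1)/2} & \Z/4\oplus(\Z/2)^{m/2-1}\\ \hline
\end{array}$$
\end{Remark}

\section{Examples: embedded links}\label{examples}

\subsection{A congruence for normal Euler numbers}\label{euler}

Suppose that $f_1$ is an embedding and that $\f_1=w(\Sigma_1)$. Computing $\lambda(F,F)$ with a normal push-off shows that $n_1(f)$ is the normal Euler number $e(f_1)$.

\begin{Corollary}\label{sixteen}
Let $\Sigma_1$ and $\Sigma_2$ be non-orientable. Link maps of type $(w,w)$ exist if and only if $\chi(\Sigma_1)\equiv\chi(\Sigma_2)\pmod2$. In this case $(n_1,n_2)$ identifies their link homotopy classes with the pairs of integers such that
$$n_1\equiv n_2\equiv2\chi(\Sigma_1)\pmod4\qquad\text{and}\qquad n_1+n_2\equiv0\pmod{16}.$$
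In particular $e(f_1)+e(f_2)\equiv0\pmod{16}$ for every embedded link of type $(w,w)$.
\end{Corollary}

\begin{proof}
The class $w(\Sigma)$ is odd exactly when $\chi(\Sigma)$ is odd, so the first statement is Proposition \ref{parity}. The link map constructed in its proof has $(n_1,n_2)=\pm(2,-2)$ in the odd case, and $(0,0)$ in the even case. Now apply Theorem \ref{main} and \eqref{ww}.
\end{proof}

\subsection{Links of two projective planes}\label{planes}

By Proposition \ref{parity}, a link map of two projective planes has type $(0,0)$ or $(w,w)$.

\subsubsection{An essential link with vanishing linking classes}\label{essential}
We construct a second projective plane in $X=S^4\setminus V'$, using the bundle description of Example \ref{veronese}. Write $\R^3=\C\times\R$ and $o=(0,1)$. Given a unit vector $v=(\zeta,t)$, let $r_v$ be the reflection in the plane $v^\perp$. Thus
$$r_v(o)=(-2t\zeta,\,1-2t^2).$$
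Define a traceless quadratic form $Q_v$ on $r_v(o)^\perp=r_v(\C)$ by
$$Q_v\big(r_v(\xi)\big)=\operatorname{Im}\big(\bar\zeta^{\,2}\xi^2\big),\qquad\xi\in\C .$$
Neither $r_v$ nor $Q_v$ depends on the sign of $v$. We thus have a map
$$j\colon\RP^2\to X,\qquad j([v])=\big(\R\,r_v(o),\,Q_v\big).$$

\begin{Lemma}\label{beta2}
The map $j$ is an embedding. The link $(j,V')$ has type $(0,0)$, and $\beta(j,V')=\pm2$.
\end{Lemma}

\begin{proof}
The map $[v]\mapsto r_v(o)$ sends the circle $t=0$ to $o$, and its complement diffeomorphically onto $S^2\setminus\{o\}$. So $j$ is an immersion off this circle. On the circle we have $r_v(\xi)=-\zeta^2\bar\xi$, and hence $Q_v(\xi)=\operatorname{Im}(\zeta^2\bar\xi^{\,2})$. Thus $j$ embeds the circle in a fibre. The derivative of $r_v(o)$ with respect to $t$ is non-zero there, so $j$ is an immersion everywhere.

Suppose that $j([v])=j([v'])$ with $[v]\neq[v']$, and take $t,t'\geq0$. The norm of $Q_v$ determines $|\zeta|$, so $t=t'$. By the previous paragraph $t>0$ and $r_{v'}(o)=-r_v(o)$. This forces $t^2=\frac12$ and $\zeta'=-\zeta$. After a rotation of $\C$ we can assume that $\zeta=t$. Then, for $\xi=\xi_1+i\xi_2$,
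$$r_v(\xi)=(i\xi_2,-\xi_1),\qquad r_{v'}(\xi)=(i\xi_2,\xi_1),\qquad\operatorname{Im}\big(\bar\zeta^{\,2}\xi^2\big)=\xi_1\xi_2 .$$
So $Q_{v'}=-Q_v\neq0$, which is a contradiction. Hence $j$ is an embedding.

The formula for $r_v(o)$ lifts $j$ to the universal cover of $X$, which is a plane bundle over $S^2$. Therefore $\f_1=0$, and then $\f_2=0$ by Proposition \ref{parity}. The lift has degree one modulo 2 over $S^2$, so we can take $F$ to be the generator $S^2\to V$ of $\pi_2(X)$. Its image in $H_2(X;R)$ is $\pm2[V]$, whence $\lambda(F,F)=\pm8$. Since $V'$ has no double points, $\beta=\pm2$.
\end{proof}

\subsubsection{The five classes}

\begin{Theorem}\label{five}
Exactly five link homotopy classes of maps $\RP^2\sqcup\RP^2\to S^4$ contain an embedding. They are represented by a split link, the Veronese link and its mirror image, and the link $(j,V')$ and its mirror image.
\end{Theorem}

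\begin{proof}
Taking the mirror image changes the sign of $\lambda$. So the five links have $\beta=0$, $(n_1,n_2)=\pm(2,-2)$ and $\beta=\pm2$, and they are pairwise not link homotopic.

Let $f$ be any embedded link. If it has type $(w,w)$, then $n_i=e(f_i)=\pm2$ by \cite{M1}. Corollary \ref{sixteen} gives $(n_1,n_2)=\pm(2,-2)$.

Suppose that $f$ has type $(0,0)$. Make $f_2$ good by finger moves which avoid $f_1$, and let $X$ be the new complement. Let $X^-\subset X$ be the complement of the original embedding $f_2$ and of the balls supporting these moves. Then $H_1(X^-)=\Z/2$, so the generator of $H^1(X^-;\Z/2)$ has non-zero square. By the Gysin sequence, the connected double cover $\widetilde X^-$ has $H^1(\widetilde X^-;\Z/2)=0$. Thus $H_1(\widetilde X^-)$ is finite of odd order. Consequently the class modulo 2 of a lift of $f_1$ is the reduction of some $u\in H_2(\widetilde X^-;\Z)$.

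The universal cover $\widetilde X$ of $X$ satisfies $H_2(\widetilde X;\Z)=\pi_2(X)$ and $H_2(\widetilde X;\Z/2)=\pi_2(X)/J_1\pi_2(X)$. By Lemma \ref{factor}, the image $F$ of $u$ is the class of a factorisation of $f_1$. It has $\psi_F=0$, because $H^1(\RP^2;\Z)=0$. All double points come in pairs from finger moves, so $N(F)$ is even. Also $u\cdot u+u\cdot xu=0$, since this is an intersection number in $S^4$. Hence
$$\lambda(F,F)=u\cdot u-u\cdot xu=2\,u\cdot u .$$

Now $\widetilde X^-$ lies in the double cover $W$ of $S^4$ branched along the original embedding $f_2$. This is a closed oriented 4-manifold with $b_1(W)=0$ and $\chi(W)=3$, so $b_2(W)=1$. By Poincar\'e duality, $u\cdot u=\pm k^2$ for some integer $k$. By Lemma \ref{form}(ii), $k$ is even. Therefore $\beta(f)=\pm2(k/2)^2$, which is $0$ or $\pm2$ modulo 8. The result follows from Theorem \ref{main}.
\end{proof}

\subsection{Links with one orientable component}\label{trivial}

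In contrast with \ref{essential}, the two-component case of the theorem of Bartels and Teichner \cite{BT} does extend when only one surface is non-orientable.

\begin{Theorem}
Let $f$ be an embedded link of a non-orientable surface $\Sigma_1$ and an orientable surface $\Sigma_2$, with $\f_1=0$ and $\f_2=0$. Then $f$ is trivial. In particular, every embedded link of a projective plane and a 2-sphere is trivial.
\end{Theorem}

\begin{proof}
Here $I=\Tr(2\Lambda)$ is spanned by $4$ and the elements $2T_j$. The trivial link map has $\rho=0$ and $n_2=0$. We have $n_2(f)=e(f_2)=0$, because $\Sigma_2$ is orientable.

Make $f_2$ good, keeping $f_1$ embedded, and write $\lambda(F,F)=zp$. Modulo 2, the class $F$ is represented by a lift of $f_1$ to the infinite cyclic cover of $X$. This lift is disjoint from its translates, so $zp$ is constant modulo 2. Hence $p=2s$ for some $s\in\Z[z]$. By Theorem \ref{mixed}(2), $p(0)\equiv0\pmod4$. So the coefficient of $1$ in the expansion of $s$ in the basis $1,T_1,T_2,\dots$ is even. Therefore $p\in I$, that is $\rho(f)=0$, and $f$ is trivial by Theorem \ref{mixed}(2).

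For a projective plane and a 2-sphere, the groups containing $\f_1$ and $\f_2$ are both zero.
\end{proof}

\end{document}
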